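\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\wh}{\widehat}
\newcommand{\1}{\mathbf 1}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\title[Quaternionic Forms of Higher Level]{Counting Quaternionic Automorphic Forms of Higher Level on $G_2$, $F_4$, $E_8$, and Spin Groups}
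\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dalal computed the dimensions of the spaces of level-$1$ quaternionic cusp forms on $G_2$ in weights $k>2$. We compute them for the principal congruence subgroup of every level $N$, for the $\Gamma_0$-type subgroups of every squarefree level, and for every neat level. For $N\geq 3$ we also give closed formulas on all the other quaternionic groups that are reductive over $\Z$: these are $F_4$, the form of $E_8$ of real rank $4$, and $\Spin(4,d)$ with $d\equiv 3,4,5 \pmod 8$.

The formulas for $N\geq3$ come from one multiplicity formula, valid for any trace-distinguishable discrete series of any simply connected simple group over $\Z$. It is a sum of products of zeta values indexed by involutions in Weyl groups. In the quaternionic case a sign-reversing symmetry cancels almost all of this sum.
\end{abstract}

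\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
This paper gives exact dimension formulas for the spaces $S_k(K)$ of quaternionic cusp forms of weight $k$ and level $K$. These are the cusp forms attached to the quaternionic discrete series of Gross and Wallach \cite{GW96}. In \cite{Dal}, Dalal showed that the trace formula can isolate them, and he evaluated it for $G_2$ at level $1$ in all weights $k>2$. We know of no such evaluation at higher level on $G_2$, or at any level on $F_4$ or $E_8$.

Let $K(N)$ be the principal congruence subgroup. On $G_2$ we find, for all $k\geq3$ and $N\geq 3$,
\begin{equation}\label{G2N}
\dim S_k(K(N))=|G_2(\Z/N)|\left(\frac{v_k}{12096}-\frac{2k-1}{288N^4}\right),
\end{equation}
where $v_k=(k-1)k(2k-1)(3k-2)(3k-1)/120$. Theorem \ref{level2} treats $N=2$, so that together with \cite{Dal} all $N$ are covered. Theorem \ref{G2neat} treats arbitrary neat level. Theorem \ref{parahoric} treats squarefree level of $\Gamma_0$-type and contains Dalal's count as the case $N=1$.

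Theorem \ref{quat} is the analog of \eqref{G2N} for all the other quaternionic groups over $\Z$. For example, on $E_8$ it says that for $k\geq 29$ and $N\geq3$,
\[
\dim S_k(K(N))=\frac{|E_8(\Z/N)|}{256}\left(\zeta_{E_8}\dim V_{(k-28)\beta}-\frac{2(2k-27)\zeta_{E_7}}{3N^{56}}+\frac{2\zeta_{E_7}}{N^{57}}\right).
\]
Here $\beta$ is the highest root, and $\zeta_\Psi=\prod_i|\zeta(1-d_i)|$ over the degrees $d_i$ of the root system $\Psi$. These formulas are specializations of theorem \ref{general}, which applies to non-quaternionic discrete series as well.

Our starting point is the stabilization of Arthur's formula \cite{Art89}, which is due to Kottwitz (unpublished) and Peng \cite{Pen19}. It expresses multiplicities through endoscopic transfers, orbital integrals, and real characters, and our task is to evaluate and sum these terms. Spallone \cite{Spa12} did this for the central terms on $\SL_2$ and $\mathrm{GSp}_4$, and we use his character formula from \cite{Spa09}. Ferrari \cite{Fer07} studied the trace formula for a pseudocoefficient at principal level. He computed the transfer of $\1_{K(p^n)}$ by a scaling argument when $p$ is large relative to the group. We borrow that argument and combine it with Rao's formula for unipotent orbital integrals to reach every $p$. Organizing stable characters by involutions is in the spirit of \cite{Kot00}. The closest closed formulas are Wakatsuki's \cite{Wak18} for Siegel cusp forms of level $N\geq3$, which were obtained from Shintani zeta functions. Level-$1$ counts on split classical groups are in \cite{Tai17}.

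We do not treat $N\leq2$ outside of $G_2$, nor groups without a reductive model over $\Z$, such as quaternionic $E_6$ and $E_7$. Like \cite{Dal}, we omit the lowest discrete series weight and the weights below it. Section \ref{counts} shows that our formulas can be false at the lowest weight.

\subsection{Summary}
Section \ref{groups} introduces the groups and their discrete series. Section \ref{tf} recalls the trace formula and indexes its endoscopic terms by a quotient of the root lattice. Section \ref{finite} shows that only the identity contributes at neat level and computes the transfers there. Section \ref{identity} computes the factors at infinity, proves the general formula, and establishes its cancellation property.

Section \ref{big} evaluates what survives the cancellation on quaternionic groups of rank at least $3$. Section \ref{G2} is about $G_2$, where Dalal's comparison with the compact form also gives access to levels with torsion. Section \ref{counts} has a table and some checks.

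\subsection{Notation}
\mbox{}

\noindent Root data
\begin{itemize}
\item $G^*$ is the split form of $G$, with split maximal torus $T$ of rank $r$.
\item $\Phi\supset\Phi^+$, $W$, $X$, and $Q$ are the roots, positive roots, Weyl group, weight lattice, and root lattice. The height of $x\in Q$ is $\hgt x$.
\item $\beta$ is the highest root, $\rho$ is the half-sum of $\Phi^+$, and $V_\lambda$ is the representation of highest weight $\lambda$.
\item For a root system $\Psi\subset\Phi$ with degrees $d_i$, put $\Psi^+=\Psi\cap\Phi^+$ and
\[
\zeta_\Psi=\prod_i|\zeta(1-d_i)|,\qquad D_\Psi(\xi)=\prod_{\alpha\in\Psi^+}\frac{\pair\xi{\alpha^\vee}}{\pair{\rho_\Psi}{\alpha^\vee}},\qquad q(\Psi)=\frac{|\Psi^+|+\rank\Psi}2 .
\]
\item For $x\in X/2X$, let $\Phi_x=\{\alpha:\pair x{\alpha^\vee}\text{ is even}\}$, with Weyl group $W_x$. Let $H_x$ be the split group with maximal torus $T$ and roots $\Phi_x$.
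\item For $w\in W_x$ with $w^2=1$, let $\Phi_x^w$ be the set of roots in $\Phi_x$ fixed by $w$. Let $t(w)$ be the dimension of the $(-1)$-eigenspace of $w$, and put
\[
\nu(x,w)=\tfrac12\#\{\alpha\in\Phi_x^+: w\alpha<0,\ w\alpha\neq-\alpha\}.
\]
This is an integer, since $-w$ acts on the set without fixed points.
\end{itemize}

\noindent Test functions
\begin{itemize}
\item At the finite places, Haar measures on split groups give the integral points volume $1$.
\item $e_K=\1_K/\vol K$, and $K(N)=\ker(G(\wh\Z)\to G(\Z/N))$.
\item $f^H$ is an endoscopic transfer of $f$, and $f_M$ is its normalized constant term along a Levi subgroup $M$.
\item $m(\pi,K)$ is the multiplicity of a discrete series $\pi$ in $L^2_{\mathrm{cusp}}(G(\Q)\backslash G(\A)/K)$.
\end{itemize}

\section{Discrete Series on Groups over $\Z$}\label{groups}

\subsection{Parametrization}
Throughout, $G$ is a simply connected semisimple group scheme over $\Z$ with irreducible root system, and $G(\R)$ has discrete series. Then $G$ is an inner form of $G^*$ and splits over every $\Z_p$ \cite{Gro96}. It follows that $-1\in W$, so $2X\subset Q$ and the center of $G^*$ is a product of copies of $\mu_2$. The obstruction to $G$ being a pure inner form of $G^*$ lies in $H^2$ of this center. It vanishes at all finite places, hence it vanishes.

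Let $\pi$ be a discrete series of $G(\R)$. Identify the roots of a compact Cartan subgroup with $\Phi$ so that the Harish-Chandra parameter $\xi\in X$ of $\pi$ is dominant. Each root is then compact or non-compact. Define a character $\chi_\pi:Q\to\{\pm1\}$ on simple roots by
\[
\chi_\pi(\alpha)=\begin{cases}-1&\alpha\text{ compact},\\ +1&\alpha\text{ non-compact}.\end{cases}
\]
For a generic discrete series of $G^*(\R)$ all simple roots are non-compact. The pair $(G_\R,\pi)$ is a twist of the generic one by an element of $H^1$ of the compact Cartan, which is $\mathrm{Hom}(X,\{\pm1\})$. Such a twist changes the compactness of exactly the roots on which it is $-1$. It therefore restricts to $\chi_\pi$ on $Q$, and $\chi_\pi$ factors through $Q/2X$.

Following \cite[prop.~2.2.1]{Dal}, $\pi$ is \emph{trace-distinguishable} if $\pair\xi{\alpha^\vee}>1$ for all non-compact simple roots $\alpha$.

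\subsection{Quaternionic Discrete Series}\label{qds}
By the classification in \cite{Gro96}, the quaternionic groups over $\Z$ are those in the following table. Here $L=\Phi\cap\beta^\perp$, and $d$ is defined by $|\Phi^+|-|L^+|=2d+1$.
\[
\begin{array}{l|ccccc}
G(\R)&\text{split }G_2&\text{split }F_4&E_{8(-24)}&\Spin(4,2r-3)&\Spin(4,2r-4)\\ \hline
L&A_1&C_3&E_7&A_1\times B_{r-2}&A_1\times D_{r-2}\\
d&2&7&28&2r-3&2r-4\\
r&2&4&8&r\equiv0,3\ (4)&r\equiv0\ (4)
\end{array}
\]
For $k\geq d$, the quaternionic discrete series $\pi_k$ of \cite{GW96} has minimal type of highest weight $k\beta$, and Harish-Chandra parameter
\[
\xi_k=(k-d)\beta+\rho .
\]
Put $\kappa(x)=(-1)^{\pair x{\beta^\vee}}$. A root $\alpha$ is compact exactly when $\kappa(\alpha)=1$. There is one non-compact simple root $\alpha_0$. It is long, and the other simple roots generate $L$. Thus
\[
\chi_{\pi_k}(x)=(-1)^{\hgt x}\kappa(x),\qquad D_L(\xi_k)=1,\qquad u:=\pair{\xi_k}{\beta^\vee}=2k-d+1,
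\]
and $\pi_k$ is trace-distinguishable for $k>d$. We have $\dim S_k(K)=m(\pi_k,K)$.

\section{Trace Formula}\label{tf}

\subsection{The Stable Expansion}
Let $H$ be a split semisimple group with discrete series, and let $\Theta$ be the sum of the characters in the discrete series packet of infinitesimal character $\xi$. For $h\in C_c^\infty(H(\A^\infty))$, Kottwitz's distribution (see \cite[\S5.4]{Mor10} or \cite{Spa12}) is
\begin{equation}\label{ST}
S^H(\xi,h)=\sum_M\frac{(-1)^{\dim A_M}}{n_M}\,\frac{\tau(M)\mathsf k(M)}{\mathsf k(H)}\sum_\delta\frac{\Theta_M(\delta^{-1},\xi)\,SO_\delta(h_M)}{\bar\iota^M(\delta)\,\bar v(M_\delta)}.
\end{equation}
The terms are as follows.
\begin{itemize}
\item $M$ runs over conjugacy classes of cuspidal Levi subgroups. Its split center is $A_M$, its Tamagawa number is $\tau(M)$, and $n_M=[N_H(M)(\Q):M(\Q)]$.
\item $\delta$ runs over stable semisimple classes in $M(\Q)$ that are elliptic in $M(\R)$. Its connected centralizer is $M_\delta$, and $\bar\iota^M(\delta)$ counts the rational points of the component group of its centralizer.
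\item $\mathsf k(M)$ is the order of the image of $H^1(\R,T_{M,\mathrm{sc}})\to H^1(\R,T_M)$, for $T_M$ an elliptic maximal torus of $M_\R$.
\item $\bar v(M)=e(\bar M)\vol(\bar M(\R)/A_M(\R)^0)$. Here $\bar M$ is the real inner form that is compact modulo center, $e$ is the Kottwitz sign, and the real measure complements the finite one to Tamagawa measure.
\item $\Theta_M(\cdot,\xi)$ is Arthur's continuous extension of $|D^H/D^M|^{1/2}\Theta$ to $T_M(\R)$, where $D^H$ and $D^M$ are Weyl discriminants.
\end{itemize}

\begin{thm}[{\cite{Pen19}; \cite[thm.~3.1.1, the note after it, and \S3.2]{Dal}}]\label{input}
Let $\pi$ be a trace-distinguishable discrete series with pseudocoefficient $\varphi_\pi$. Then
\[
m(\pi,K)=\sum_{H}\iota(G,H)\,S^H_{\mathrm{geom}}(\varphi_\pi^H\otimes e_K^H),
\]
summed over elliptic endoscopic data, with $\iota(G,H)=\tau(G)\tau(H)^{-1}|\mathrm{Out}_G(H)|^{-1}$. The function $\varphi_\pi^H$ is stable cuspidal. The $H$-term is the sum of Kottwitz's distributions $S^H(\xi',e_K^H)$ over the discrete series packets $\xi'$ of $H(\R)$, each weighted by the trace of $\varphi^H_\pi$ on the packet.
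\end{thm}

The theorem holds for any semisimple group over $\Q$, with $z$-extensions where needed. It rests on Arthur's stabilization, which is now unconditional (see the introduction of \cite{GST}).

We give the transfer factors $\Delta$ the Whittaker normalization for the pure inner form $G$. They satisfy the product formula \cite[\S4.4]{Kal18}. For split $H$ at a finite place, $\Delta_0=\Delta/\Delta_{IV}$ equals $1$ on the split torus. The fundamental lemma holds at every prime by \cite{Ngo10} and \cite{Hal95}.

\subsection{Groups Contributing}
\begin{prop}\label{sumx}
Suppose that $K=K(N)$, or that $G$ has trivial center and $K$ is arbitrary. For trace-distinguishable $\pi$,
\[
m(\pi,K)=\sum_{x\in Q/2X}\chi_\pi(x)\,\tau(H_x)^{-1}S^{H_x}(\xi,e_K^{H_x}).
\]
\end{prop}

\begin{proof}
An endoscopic datum is given by $s\in\wh T$ and a homomorphism from the Galois group to $\pi_0(Z_{\wh G}(s))\subset Z(\wh G_{\mathrm{sc}})$. This homomorphism is trivial if $G$ has trivial center. If it is non-trivial, it ramifies at some $p$, and we argue as in \cite[prop.~7.5]{Kot86}. Conjugation by $G_\ad(\Q_p)$ multiplies $\Delta$ by the character whose parameter is this homomorphism \cite[I.2.7]{MW16}. That character is non-trivial on $T_\ad(\Z_p)$, which normalizes $K(N)$. So the transfer vanishes, and only split $H$ remain.

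A split elliptic $H$ contributes only if it has discrete series, that is, if $-1\in W_H$. Then $s^2=1$, so $s=x(-1)$ for some $x\in X/2X$, and $H=H_x$. The stabilizer of $x/2$ in the affine Weyl group $Q\rtimes W$ is generated by reflections. Hence
\begin{equation}\label{stein}
w\in W_x\iff (1-w)x\in 2Q .
\end{equation}
In particular, $-1\in W_x$ if and only if $x\in Q$.

The packets of $H_x(\R)$ that transfer to the packet of $\pi$ have infinitesimal characters $v\xi$ for $v\in W_x\backslash W$. By Shelstad's character identities (\cite{She08}, \cite[\S5.6]{Kal16}), the trace of $\varphi_\pi^{H_x}$ on such a packet is $e(G_\R)$ times the value at $v^{-1}x$ of the twist relating $\pi$ to the generic discrete series. We have $e(G_\R)=1$ by the product formula, so this trace is $\chi_\pi(v^{-1}x)$. The other traces vanish. Finally, $\tau(G)=1$ and $\mathrm{Out}_G(H_x)=\mathrm{Stab}_W(x)/W_x$. Dividing the sum over $v$ by the order of this group turns it into a sum over the orbit of $x$.
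\end{proof}

\section{Transfers at Finite Places}\label{finite}

We will often use that semisimple stable orbital integrals are stable distributions \cite[\S3]{Kot88}. Thus $SO_\delta(h)$ depends only on the regular stable orbital integrals of $h$ near $\delta$.

\subsection{Support}
Fix a faithful representation of $G^*$ over $\Z$. Call $K$ \emph{neat} if no element of $K$ has all of its components sharing the characteristic polynomial of one non-trivial torsion element of $G(\bar\Q)$. The usual notion of neatness implies this one.

\begin{lem}\label{support}
Suppose $\delta$ contributes to $S^{H_x}(\xi,e_K^{H_x})$. If $K$ is neat, then $\delta=1$. This applies to $K(N)$ for $N\geq3$. If $K=K(2)$, then $\delta^2=1$.
\end{lem}

\begin{proof}
The image of $K$ in $(T/W)(\A^\infty)$ is compact, and the stable orbital integrals of $(e_K^{H_x})_M$ vanish away from it. So some element of $K$ has the characteristic polynomial of $\delta$ at every $p$. The eigenvalues of $\delta$ are then algebraic units, and the rational characters of $M$ take the values $\pm1$ on $\delta$. Since $\delta$ is elliptic, it lies in a compact subgroup of $M(\R)$. By Kronecker's theorem its eigenvalues are roots of unity. A root of unity congruent to $1$ modulo $N$ is $1$ if $N\geq 3$, and is $\pm1$ if $N=2$.
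\end{proof}

\subsection{The Value at the Identity}
Fix $p$, let $H=H_x$, and let $M\supset T$ be a Levi subgroup of $H$ with roots $\Psi$. For $f\in C_c^\infty(G(\Q_p))$ put
\[
\Lambda_M(f)=(f^H)_M(1),\qquad e=|\Phi^+|-|\Psi^+| .
\]

\begin{prop}\label{value}
The distribution $\Lambda_M$ is a linear combination of integrals over unipotent orbits of dimension $2e$. For every $p$ and every $n\geq0$, we have $\Lambda_M(\1_{K(p^n)})=p^{-ne}$.
\end{prop}

\begin{proof}
For $G$-regular $\delta\in M(\Q_p)$,
\begin{equation}\label{match}
|D^M(\delta)|^{1/2}SO_\delta((f^H)_M)=\sum_\gamma\Delta_0(\delta,\gamma)|D^G(\gamma)|^{1/2}O_\gamma(f).
\end{equation}
So $\Lambda_M$ is invariant and supported on the unipotent set. It is therefore a combination of unipotent orbital integrals. Let $\lambda$ be the corresponding combination of nilpotent orbital integrals on the Lie algebra $\mathfrak g$.

We claim that $\Delta_0(\exp aY',\exp aY)=\Delta_0(\exp Y',\exp Y)$ for all $a\in\Q_p^\times$ and all small enough matching $Y',Y$ (compare \cite[\S3.2]{Fer07}). In the definition of \cite{LS87} only $\Delta_{II}$ can change. It is multiplied by $\prod\chi_\alpha(a)$, where the $\chi_\alpha$ are the $\chi$-data and the product is over the symmetric Galois orbits in $\Phi-\Phi_x$. By class field theory, $\chi_\alpha|_{\Q_p^\times}$ is the sign of the permutation action of the Galois group on the orbit of $\alpha$. Asymmetric orbits come in pairs with the same sign, so the product is the sign of the action on $\Phi-\Phi_x$. Since $H$ is split, the Galois group acts through $W_x$. An element $w\in W_x$ permutes each of $\Phi$ and $\Phi_x$ with sign $\det w$, which proves the claim.

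For $\phi\in C_c^\infty(\mathfrak g(\Q_p))$ write $\phi_a(Y)=\phi(a^{-1}Y)$. The two discriminant factors in \eqref{match} are homogeneous of degrees $|\Psi^+|$ and $|\Phi^+|$ near the identity. The claim therefore gives
\[
\lambda(\phi_a)=|a|^e\lambda(\phi)\qquad(a\in\Q_p^\times).
\]
For square $a$, the integral over a nilpotent orbit $O$ scales by $|a|^{\dim O/2}$. This proves the first statement.

For small $p$ the exponential need not match $p^n\mathfrak g(\Z_p)$ with $K(p^n)$, but it does match their nilpotent and unipotent orbital integrals. To see this, choose a Jacobson--Morozov cocharacter for $O$ with values in $T$, and let $\mathfrak g=\bigoplus\mathfrak g_i$ be its grading. For $f$ invariant under conjugation by $G(\Z_p)$, Rao's formula \cite{Rao72} reads
\begin{equation}\label{rao}
\mu_O(f)=\int_{\mathfrak g_{\geq2}}f(\exp Y)\,\omega(Y_2)\,dY .
\end{equation}
Here $\omega(Y_2)=|\det(\mathrm{ad}\,Y_2:\mathfrak g_{-1}\to\mathfrak g_1)|^{1/2}$ if the component $Y_2\in\mathfrak g_2$ lies in $O$, and $\omega(Y_2)=0$ otherwise. Write $\exp Y=\prod x_\alpha(y_\alpha)$ as an ordered product of root elements for a Chevalley basis. This change of variables preserves $dY$ and the coordinates of $Y_2$. The product lies in $K(p^n)$ exactly when all $y_\alpha\in p^n\Z_p$. Hence
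\[
\Lambda_M(\1_{K(p^n)})=\lambda(\1_{p^n\mathfrak g(\Z_p)})=p^{-ne}\lambda(\1_{\mathfrak g(\Z_p)})=p^{-ne}\Lambda_M(\1_{G(\Z_p)}).
\]
The last factor is $1$ by the fundamental lemma.
\end{proof}

\section{The Identity Terms}\label{identity}

\subsection{Volumes and Characters}
\begin{lem}\label{volume}
Let $M$ be a cuspidal Levi subgroup of $H=H_x$ with roots $\Psi$, and let $t=\dim A_M$. Then $\tau(H)\mathsf k(H)=2^r$ and
\[
\tau(M)\mathsf k(M)/\bar v(M)=(-1)^{q(\Psi)}2^{-t}\zeta_\Psi .
\]
\end{lem}

\begin{proof}
Write $T_M(\R)\cong(S^1)^i\times(\C^\times)^j\times(\R^\times)^l$, so that $i+j=r-t$ and $j+l=t$. The group $H^1(\R,T_M)$ has order $2^i$. By Tate--Nakayama duality, its quotient by the image of $H^1(\R,T_{M,\mathrm{sc}})$ is $\pi_1(M_\der)$, which has order $\tau(M)$. So $\tau(M)\mathsf k(M)=2^i$, and this is $2^r$ for $M=H$.

The group $\bar M(\R)/A_M(\R)^0$ has $2^l$ components, and its identity component is $\bar M_\der(\R)$. By \cite{Gro97} the latter has volume
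\[
\prod_m\frac{(2\pi)^{d_m}}{(d_m-1)!\,\zeta(d_m)}=\frac{2^{r-t}}{\zeta_\Psi},
\]
where the degrees $d_m$ of $\Psi$ are all even. Finally, $e(\bar M)=(-1)^{q(\Psi)}$.
\end{proof}

The cuspidal Levi subgroups of $H_x$ are those whose Weyl group contains $-1$ on the span of their roots. The $(-1)$-eigenspace of an involution in $W_x$ is spanned by roots, and $-1\in W_x$. So the conjugacy classes of cuspidal Levi subgroups correspond to the conjugacy classes of $w\in W_x$ with $w^2=1$. The Levi subgroup $M_w$ attached to $w$ has roots $\Phi_x^w$, and $\dim A_{M_w}=t(w)$.

\begin{prop}\label{invol}
The sum of the terms with $\delta=1$ in $\tau(H_x)^{-1}S^{H_x}(\xi,h)$ is
\[
2^{-r}\sum_{w\in W_x,\ w^2=1}(-\tfrac12)^{t(w)}(-1)^{\nu(x,w)}\zeta_{\Phi_x^w}D_{\Phi_x^w}(\xi)\,h_{M_w}(1).
\]
\end{prop}

\begin{proof}
Fix $M$. Let $\sigma$ be the action of complex conjugation on $X^*(T_M)$, and put $w_M=-\sigma$. Let $\Phi_\im$ and $\Phi_\re$ be the roots of $H_x$ fixed and negated by $w_M$, and call the others complex. Identify $X^*(T_M)$ with $X$ so that $\sigma$ preserves $\Phi_x^+-\Phi_\im$. The main theorem of \cite{Spa09} gives
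\[
\Theta_M(1,\xi)=(-1)^{q(\Phi_x)+q(\Phi_\re)}|W(\Phi_\re)|\sum_v\sgn(v)D_{\Phi_\im}(v\xi),
\]
where $v$ runs over the elements of $W_x$ with $v^{-1}(\Phi_\im^+\cup\Phi_\re^+)\subset\Phi_x^+$.

Put $w=v^{-1}w_Mv$, so that $D_{\Phi_\im}(v\xi)=D_{\Phi_x^w}(\xi)$. The $v$ represent the cosets of $W(\Phi_\im)\times W(\Phi_\re)$, and the centralizer of $w_M$ in $W_x$ has order $n_M|W(\Phi_\im)|$. So every conjugate $w$ of $w_M$ occurs $n_M/|W(\Phi_\re)|$ times.

By lemma \ref{volume} it remains to show that $(-1)^C\sgn(v)=(-1)^{\nu(x,w)}$, where $C=q(\Phi_x)-q(\Phi_\re)-q(\Phi_\im)$. The number $C$ counts the pairs $\{\alpha,\sigma\alpha\}$ of positive complex roots. Only complex roots are inverted by $v^{-1}$. A pair therefore contributes $-1$ to $(-1)^C\sgn(v)$ exactly when $v^{-1}\alpha$ and $v^{-1}\sigma\alpha=-wv^{-1}\alpha$ have the same sign. The number of such pairs is $\nu(x,w)$.
\end{proof}

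\subsection{The General Formula}
Let $\mathcal I$ be the set of pairs $(x,w)$ with $x\in Q/2X$, $w\in W_x$, and $w^2=1$. Define the polynomials
\[
F_{x,w}=\chi_\pi(x)(-\tfrac12)^{t(w)}(-1)^{\nu(x,w)}\zeta_{\Phi_x^w}D_{\Phi_x^w},\qquad F_\pi=\sum_{(x,w)\in\mathcal I}F_{x,w}.
\]

\begin{thm}\label{general}
Let $\pi$ be a trace-distinguishable discrete series of $G(\R)$ with parameter $\xi$. For every $N\geq3$,
\[
m(\pi,K(N))=\frac{|G(\Z/N)|}{2^rN^{|\Phi^+|}}\,F_\pi(N\xi).
\]
If $G$ has trivial center, then for every neat $K$,
\begin{equation}\label{neat}
m(\pi,K)=2^{-r}\sum_{(x,w)\in\mathcal I}F_{x,w}(\xi)\,(e_K^{H_x})_{M_w}(1).
\end{equation}
\end{thm}

\begin{proof}
In both cases \eqref{neat} follows from proposition \ref{sumx}, lemma \ref{support}, and proposition \ref{invol}. For $K=K(N)$, proposition \ref{value} shows that the last factor in \eqref{neat} is $|G(\Z/N)|N^{\deg F_{x,w}-|\Phi^+|}$.
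\end{proof}

\subsection{Cancellation}
\begin{prop}\label{skew}
If $\alpha$ is a compact simple root, then $F_\pi\circ s_\alpha=-F_\pi$. Consequently, every homogeneous part of $F_\pi$ is divisible by $D_\Psi$, where $\Psi$ is generated by the compact simple roots.
\end{prop}

\begin{proof}
Write $s=s_\alpha$. We construct an involution $(x,w)\mapsto(x',w')$ of $\mathcal I$ with $F_{x,w}\circ s=-F_{x',w'}$. In the first three cases below it is $(x',w')=(sx,sws)$. We use that $D_{\Psi'}\circ s=D_{s\Psi'}$ if $\alpha\notin\Psi'$, while $D_{\Psi'}\circ s=-D_{\Psi'}$ if $\alpha\in\Psi'$.
\begin{enumerate}
\item Suppose $\alpha\notin\Phi_x$. Then $sx=x+\alpha$, so $\chi_\pi$ changes sign. Since $s\Phi_x^+=\Phi_{sx}^+$, the number $\nu$ does not change.
\item Suppose $\alpha\in\Phi_x$ and $w\alpha=\alpha$. Then the pair is fixed and $D_{\Phi_x^w}$ changes sign.
\item Suppose $\alpha\in\Phi_x$ and $w\alpha\neq\pm\alpha$. Then $sx=x$, and $\alpha$ is simple in $\Phi_x$. The lengths of $w$ and $sws$ in $W_x$ differ by $2$, so $\nu$ changes by $1$.
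\item Suppose $\alpha\in\Phi_x$ and $w\alpha=-\alpha$. Take $(x',w')=(x+\alpha,w)$, which lies in $\mathcal I$ by \eqref{stein}. Then $\Phi_{x'}^w=\Phi_x^w$ is orthogonal to $\alpha$, and $\chi_\pi$ changes sign.
\end{enumerate}
In the last case we must also check that $\nu$ keeps its parity. We have $\nu(x,w)+\nu(x',w)\equiv|Y|/2\pmod2$, where
\[
Y=\{\gamma\in\Phi^+: w\gamma<0,\ w\gamma\neq-\gamma,\ \pair\alpha{\gamma^\vee}\text{ odd}\}.
\]
The commuting involutions $s$ and $-w$ preserve $Y$ and have no fixed points on it. Their product negates the odd number $\pair\alpha{\gamma^\vee}$, so it has no fixed points either. Hence $4$ divides $|Y|$.
\end{proof}

\begin{note}
For holomorphic discrete series on $E_{7(-25)}$, the system $\Psi=E_6$ has $36$ positive roots, while every $F_{x,w}$ except $F_{0,1}$ has degree at most $31$. So for $N\geq3$ and trace-distinguishable $\pi$, the multiplicity is exactly the volume term $2^{-7}|G(\Z/N)|\zeta_{E_7}D_{E_7}(\xi)$.
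\end{note}

\section{Quaternionic Groups of Rank at Least $3$}\label{big}

\subsection{Final Formulas}
We use the notation of section \ref{qds}, so $u=2k-d+1$. Put $n=k-d$. For the spin groups put $c=2$ if $r=4$ and $c=4$ if $r>4$. Let $h_j$ be the dimension of the space of harmonic polynomials of degree $j$ in $2r-1$ variables.

\begin{thm}\label{quat}
Let $G\neq G_2$ be a quaternionic group over $\Z$. For $k>d$ and $N\geq3$,
\[
\dim S_k(K(N))=2^{-r}|G(\Z/N)|\left(\zeta_\Phi\dim V_{n\beta}+\mathcal E\right),
\]
where $\mathcal E$ is given, according to the type of $G$, by
\begin{align*}
F_4:\quad&-\zeta_{C_3}\left(\frac1{120N^8}\binom{u+3}7+\frac u{6N^{14}}+\frac2{N^{15}}\right),\\
E_8:\quad&\zeta_{E_7}\left(-\frac{2u}{3N^{56}}+\frac2{N^{57}}\right),\\
D_r:\quad&\zeta_L\left(-\frac{cu}{12N^{2d}}+\frac2{N^{2d+1}}\right),\\
B_r:\quad&(-1)^r\zeta_{B_{r-1}}\left(\frac{(u-1)h_{n+1}-(u+1)h_n}{6N^{d+1}}-\frac{h_{n+1}-h_n}{N^{d+2}}\right)\\
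&\qquad-\frac{c\,\zeta_{B_2}\zeta_{B_{r-2}}}{N^{2d-2}}\binom{u+1}3+\frac{2\zeta_L}{N^{2d+1}}.
\end{align*}
For $B_3$ the last line is omitted.
\end{thm}

The proof occupies the rest of this section. By theorem \ref{general}, $\mathcal E$ is the sum of $F_{x,w}(\xi_k)N^{-e}$ over $(x,w)\neq(0,1)$, where $e=|\Phi^+|-\deg F_{x,w}$. By proposition \ref{skew} we may discard all terms with $e>2d+1$, and the terms with $e=2d+1$ add up to a multiple of $D_L$.

\subsection{Root Combinatorics}
The non-zero classes $x\in Q/2X$, with the values of $e$ for $w=1$, are as follows.
\begin{itemize}
\item For $F_4$ there are $3$ classes of long roots, with $\Phi_x=C_4$ and $e=8$. There are $12$ classes of short roots, with $\Phi_x=B_3\times A_1$ and $e=14$.
\item For $E_8$ there are $120$ classes of roots, with $\Phi_x=E_7\times A_1$ and $e=56$. The other $135$ classes have $\Phi_x=D_8$ and $e=64$, and are discarded.
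\item For $B_r$ and $D_r$ use standard coordinates, with $\beta=\epsilon_1+\epsilon_2$. The classes are $x=\sum_{i\in S}\epsilon_i$ for $S\subset\{1,\dots,r\}$ up to complement, with $|S|$ even for $D_r$. The system $\Phi_x$ is the product of the systems of the same type on $S$ and its complement, and $e=2|S|(r-|S|)$. As $r\neq5,6$, only $|S|\leq2$ survives.
\end{itemize}

Call a root $\gamma$ \emph{ordinary} unless it is a short root of $B_r$. For ordinary $\gamma$, the system $\Phi\cap\gamma^\perp$ has the same degrees as $L$. Suppose a surviving $w$ negates an ordinary $\gamma$. Then $\Phi_x^w=\Phi\cap\gamma^\perp$, so $w=s_\gamma$, and the list shows that $x\in\{0,\gamma\}$. The only other surviving $w\neq1$ are the $s_{\epsilon_i}$ in type $B_r$. For these $e=2r-1+2j(r-1-j)$ with $j=|S-\{i\}|$, and up to complement only $j\leq1$ survives.

For $\gamma\in\Phi_x^+$ define
\[
A_x=(-1)^{\hgt x}D_{\Phi_x},\qquad R_{x,\gamma}=-R_{x,-\gamma}=(-1)^{\hgt x+\nu(x,s_\gamma)}D_{\Phi_x\cap\gamma^\perp}.
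\]
For $v\in W$ we have
\begin{equation}\label{equiv}
A_{vx}(v\xi)=\sgn(v)A_x(\xi),\qquad R_{vx,v\gamma}(v\xi)=\sgn(v)R_{x,\gamma}(\xi).
\end{equation}
Indeed, for a simple reflection $v=s_\alpha$ this follows from cases (1)--(3) in the proof of proposition \ref{skew}, and from the definition when $\alpha=\pm\gamma$. Also $R_{x+\gamma,\gamma}=-R_{x,\gamma}$. This is clear for simple $\gamma$ and follows in general from \eqref{equiv}. Therefore $F_{x,1}=\kappa(x)\zeta_{\Phi_x}A_x$, and for $\gamma\in\Phi_x^+$,
\begin{equation}\label{pairs}
F_{x,s_\gamma}+F_{x+\gamma,s_\gamma}=\begin{cases}0&\gamma\text{ compact},\\-\kappa(x)\zeta_{\Phi_x\cap\gamma^\perp}R_{x,\gamma}&\gamma\text{ non-compact}.\end{cases}
\end{equation}

\subsection{The Terms with $w=1$}
For a non-zero orbit $\mathcal O\subset Q/2X$ put $A_{\mathcal O}=\sum_{x\in\mathcal O}\kappa(x)A_x$. The sum without $\kappa$ is $W$-skew of degree less than $|\Phi^+|$, so it vanishes. Hence
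\begin{equation}\label{half}
A_{\mathcal O}=2\sum_{\kappa(x)=1}A_x=-2\sum_{\kappa(x)=-1}A_x .
\end{equation}

\subsubsection{The orbit of $\beta$, for $r\geq4$}
For $F_4$, $B_4$, and $D_4$, this orbit has three elements, and only $\beta$ has $\kappa=1$. So $A_{\mathcal O}=2A_\beta$.

In the other cases $W_\beta$ preserves $\kappa$. Then $A_{\mathcal O}$ is $W_\beta$-skew of degree $|\Phi_\beta^+|$, so it is a multiple of $A_\beta$. To find the multiple, choose orthogonal non-compact roots $\gamma_1,\dots,\gamma_m$ as follows. For $B_r$ and $D_r$ take $\epsilon_1-\epsilon_3$ and $\epsilon_2-\epsilon_4$. For $E_8$, in the usual coordinates arranged so that $\beta=\frac12(1,\dots,1)$, take $\epsilon_1+\epsilon_2$, $\epsilon_3+\epsilon_4$, and $\epsilon_5+\epsilon_6$.

At a generic point $\xi$ orthogonal to the $\gamma_i$, we have $A_x(\xi)\neq0$ exactly when $x$ pairs oddly with each $\gamma_i^\vee$. For $B_r$ and $D_r$ these $x\in\mathcal O$ are $S=\{1,2\},\{2,3\},\{1,4\},\{3,4\}$. For $E_8$ they are the eight classes of half-integral roots whose coordinates agree in consecutive pairs. In each case they are the $2^m$ translates of $\beta$ under the reflections $s_{\gamma_i}$. Each $s_{\gamma_i}$ changes the signs of both $\kappa(x)$ and $A_x(\xi)$. Thus $A_{\mathcal O}=4A_\beta$ for $B_r$ and $D_r$ with $r>4$, and $A_{\mathcal O}=8A_\beta$ for $E_8$.

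Since $\hgt\beta$ is odd, $A_\beta=-D_{\Phi_\beta}$. The value $D_{\Phi_\beta}(\xi_k)$ is $u$ for $D_r$ and $E_8$, is $\binom{u+1}3$ for $B_r$, and is $\binom{u+3}7$ for $F_4$. With $\zeta_{A_1}=1/12$ and $\zeta_{C_4}=\zeta_{C_3}/240$, this gives the first term of $\mathcal E$ for $F_4$, $E_8$, and $D_r$, and the $N^{-(2d-2)}$-term for $B_r$.

\subsubsection{Short roots of $B_r$}
For $r=3$ this is the only non-zero orbit. We have $\xi_k=(\frac{u+1}2,\frac{u-1}2,r-\frac52,\dots,\frac12)$ and $\hgt\epsilon_i=r+1-i$. By \eqref{half},
\[
A_{\mathcal O}(\xi_k)=-2(A_{\epsilon_1}+A_{\epsilon_2})(\xi_k)=2(-1)^r\big((u-1)h_{n+1}-(u+1)h_n\big).
\]
Multiplying by $\zeta_{B_{r-1}}/12$ gives the $N^{-(d+1)}$-term.

\subsubsection{Short roots of $F_4$}
Take the long roots to be $\pm2\epsilon_i$ and $\pm\epsilon_0\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3$, and the short roots to be $\pm\epsilon_i\pm\epsilon_j$. The simple roots are
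\[
\alpha_0=\epsilon_0-\epsilon_1-\epsilon_2-\epsilon_3,\qquad 2\epsilon_3,\qquad\epsilon_2-\epsilon_3,\qquad\epsilon_1-\epsilon_2 .
\]
Then $\beta=2\epsilon_0$ and $\xi_k=(u,3,2,1)$. Write a general point as $y=(y_0,\dots,y_3)$. The polynomial $A_{\mathcal O}$ has degree $10$ and is skew under the compact reflections, so it is a multiple of $y_0D_L$.

The positive compact short roots are $\gamma=\epsilon_i-\eta\epsilon_j$ with $1\leq i<j\leq 3$ and $\eta=\pm1$. If $\{i,j,l\}=\{1,2,3\}$, then
\[
11520\,D_{\Phi_\gamma}(y)=y_0y_l(y_0^2-y_l^2)(y_i^2-y_j^2)\prod_\pm\big((y_0\pm y_l)^2-(y_i+\eta y_j)^2\big).
\]
At $y=(3,3,2,1)$ only $\epsilon_1-\epsilon_3$, $\epsilon_1+\epsilon_3$, $\epsilon_1-\epsilon_2$, and $\epsilon_1+\epsilon_2$ contribute. Their heights are $2,3,1,4$, so \eqref{half} gives
\[
A_{\mathcal O}(y)=2\cdot\frac{240(-135+63)+120(-189+45)}{11520}=-6 .
\]
Hence $A_{\mathcal O}=-2y_0D_L$. Multiplying by $\zeta_{C_3}/12$ gives the $N^{-14}$-term.

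\subsection{The Reflection Terms}
In type $B_r$, the terms with $j=0$ come from $\gamma=\epsilon_1,\epsilon_2$ by \eqref{pairs}. Since $\nu(0,s_{\epsilon_i})=r-i$, they contribute
\[
-\zeta_{B_{r-1}}(R_{0,\epsilon_1}+R_{0,\epsilon_2})(\xi_k)=-(-1)^r\zeta_{B_{r-1}}(h_{n+1}-h_n).
\]
This is the $N^{-(d+2)}$-term.

The remaining terms are exactly those with $e=2d+1$, so their sum is a multiple of $D_L$. We evaluate it at a generic point $y$ orthogonal to $\alpha_0$ and $\beta$. The roots orthogonal to $y$ form the long system $A_2=\{\pm\alpha_0,\pm(\beta-\alpha_0),\pm\beta\}$. In particular $D_L(y)\neq0$.

\subsubsection{Ordinary roots}
A root $\gamma$ outside this $A_2$ has pairings in $\{0,\pm1\}$ with $\alpha_0^\vee$, with $(\beta-\alpha_0)^\vee$, and with their sum $\beta^\vee$. One of these pairings is $0$, so $R_{0,\gamma}(y)=0$. The two remaining positive non-compact roots, $\alpha_0$ and $\beta-\alpha_0$, are images of $\beta$ under reflections that fix $y$. For both of them, \eqref{equiv} and $\nu(0,s_\beta)=d$ give
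\[
R_{0,\gamma}(y)=-R_{0,\beta}(y)=-(-1)^dD_L(y).
\]
By \eqref{pairs}, the ordinary roots contribute $2(-1)^d\zeta_LD_L(y)$. This completes the proof for $F_4$, $E_8$, and $D_r$.

\subsubsection{Short roots of $B_r$ with $j=1$}
For $r\geq4$ these terms add up to
\[
-\zeta_L\sum_{i=1,2}\ \sum_{l\neq i}\kappa(\epsilon_l)R_{\epsilon_l,\epsilon_i}.
\]
For $r=3$ this expression counts each pair $\{x,x+\epsilon_i\}$ twice and must be halved. We have $-y_1=y_2=y_3$, so only $l\leq3$ contributes at $y$. For each $i$, the two values of $l$ are exchanged by the reflection in $\epsilon_2-\epsilon_3$ or in $\epsilon_1+\epsilon_3$. That reflection fixes $y$ and $\epsilon_i$ and changes the signs of both $\kappa$ and $R$. Since $\nu=r-2$ for $\{i,l\}=\{1,2\}$, the value at $y$ is
\[
2\zeta_L(R_{\epsilon_2,\epsilon_1}+R_{\epsilon_1,\epsilon_2})(y)=2\zeta_L(-2y_2+2y_1)D_{B_{r-2}}(y)=4\zeta_LD_L(y).
\]
The ordinary roots contribute $-2\zeta_LD_L(y)$, because $d$ is odd. So the coefficient of $N^{-(2d+1)}$ is $2\zeta_L$ for $r\geq4$ and $0$ for $r=3$. This proves theorem \ref{quat}. \qed

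\section{The Group $G_2$}\label{G2}

Now let $G$ be split $G_2$ and $k\geq3$. Let $a$ and $b$ be the short and long simple roots. Let $P_a$ and $P_b$ be the standard maximal parabolic subgroups, with Levi subgroups $M_a$ and $M_b$ having roots $\pm a$ and $\pm b$. The data for $\pi_k$ are:
\[
\begin{array}{c|cccccc}
\gamma&a&b&a+b&3a+b&2a+b&3a+2b\\ \hline
\pair{\xi_k}{\gamma^\vee}&1&k-1&3k-2&k&3k-1&2k-1\\
\chi_{\pi_k}(\gamma)&-&+&-&-&+&-\\
(-1)^{\nu(0,s_\gamma)}&+&+&-&-&+&+
\end{array}
\]
Roots in mirror-image columns are orthogonal and congruent modulo $2X$. The three such pairs give the three non-zero classes $x$, and each pair is $\Phi_x^+$. So each $H_x$ with $x\neq0$ is $H=(\SL_2\times\SL_2)/\mu_2$. We have $\dim V_{(k-2)\beta}=v_k$.

\subsection{Neat Level}
For $f\in C_c^\infty(G(\A^\infty))$ put
\[
\mu(f)=\int_{(\A^\infty)^3}\int_{G(\wh\Z)}f\big(g^{-1}x_{2a+b}(y)x_{3a+b}(y')x_{3a+2b}(y'')g\big)\,dg\,d^*y\,dy'\,dy'',
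\]
where $d^*y=\prod_p(1+p^{-1})|y_p|_p\,dy_p$. This measure gives $\wh\Z$ volume $1$.

\begin{thm}\label{G2neat}
For every neat $K$, with $f=e_K$,
\[
\dim S_k(K)=\frac{v_k}{12096}f(1)-\frac{2k-1}{288}\mu(f)+\frac{f_{M_b}(1)-f_{M_a}(1)}{48}.
\]
In particular, \eqref{G2N} holds for $N\geq3$.
\end{thm}

\begin{proof}
We apply \eqref{neat}. For $w\neq1$, the group $M_w$ is also a Levi subgroup of $G$, and $(f^{H_x})_{M_w}(1)=f_{M_w}(1)$. For $w=1$ and $x\neq0$, proposition \ref{value} shows that $f_p\mapsto f_p^H(1)$ involves only unipotent orbits of dimension $8$. The only such orbit is that of the short root elements. It is a single rational orbit, since its reductive centralizer is $\SL_2$. In \eqref{rao}, the space $\mathfrak g_{\geq2}$ has roots $2a+b$, $3a+b$, $3a+2b$, and $\omega$ is proportional to $|y|$. The fundamental lemma fixes the constant, so $f^H(1)=\mu(f)$.

It remains to add up the $F_{x,w}(\xi_k)$ using the table.
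\begin{itemize}
\item The pair $(0,1)$ gives $v_k/3024$.
\item The pairs $(x,1)$ with $x\neq0$ give
\[
\tfrac1{144}\big(-(2k-1)+(k-1)(3k-1)-k(3k-2)\big)=-\tfrac{2k-1}{72}.
\]
\item The reflections in long roots have $M_w$ conjugate to $M_a$. They give $-\frac1{24}\big(2(3k-1)-2(3k-2)\big)=-\frac1{12}$.
\item The reflections in short roots have $M_w$ conjugate to $M_b$. They give $-\frac1{24}\big(2(k-1)-2k\big)=\frac1{12}$.
\item The pairs $(x,-1)$ give $\frac14\sum_x\chi_{\pi_k}(x)=0$.
\end{itemize}
Dividing by $2^r=4$ proves the formula. For $K=K(N)$ we have $\mu(f)=N^{-4}f(1)$ and $f_{M_a}(1)=f_{M_b}(1)=N^{-5}f(1)$.
\end{proof}

\subsection{Comparison with the Compact Form}
To handle torsion we follow \cite{Dal} and subtract the formula for the form $G^c$ that is compact at infinity. This group has class number one, and reduction identifies $G^c(\Z)$ with $G_2(\mathbb F_2)$, which has order $12096$ \cite{Gro96}. So for $K\subset G(\wh\Z)\cong G^c(\wh\Z)$, the multiplicity of $V_{(k-2)\beta}$ at level $K$ is
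\[
m^c_k(K)=\dim\big(V_{(k-2)\beta}\otimes\C[G(\wh\Z)/K]\big)^{G^c(\Z)} .
\]
Apply proposition \ref{sumx} to both groups. The sign character for $G^c$ is $(-1)^{\hgt x}$, and $\tau(H)=2$. We get
\begin{equation}\label{JL}
\dim S_k(K)=m_k^c(K)+S^H\big((3k-1,k-1),e_K^H\big)-S^H\big((3k-2,k),e_K^H\big).
\end{equation}
Here a parameter for $H$ is recorded by its pairings with the coroots of the short and long root, in that order.

\subsection{Level $2$}
\begin{thm}\label{level2}
For $k\geq3$,
\[
\dim S_k(K(2))=v_k+\frac{21}4\begin{cases}(3k-4)(k-4)&k\text{ even},\\-(3k-5)(k-3)&k\text{ odd}.\end{cases}
\]
\end{thm}

Let $z\in T$ be the non-trivial central element of $H$. Its centralizer $G_z$ in $G$ is isomorphic to $H$. Write $K(2)=\prod C_p$.

\begin{lem}\label{descent}
Let $\gamma\in G(\Q_p)$ have order $2$. Let $y$ commute with $\gamma$ and have all eigenvalues congruent to $1$ modulo $p^2$. If $\gamma y\in C_p$, then $\gamma$ is $G(\Z_p)$-conjugate to $z$. Consequently, for regular $y$ near $1$, the integral $O_{\gamma y}(\1_{C_p})$ vanishes unless $\gamma$ is $G(\Q_p)$-conjugate to $z$, and
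\[
O^G_{zy}(\1_{C_p})=O^{G_z}_y(\1_{C_p\cap G_z}).
\]
\end{lem}

\begin{proof}
View $G(\Z_p)$ as the automorphism group of the split octonions $\mathbb O$ over $\Z_p$. The operator $(\gamma y-1)/2$ preserves $\mathbb O$. It is topologically nilpotent on the $(+1)$-eigenspace of $\gamma$ and has unit eigenvalues on the $(-1)$-eigenspace. So $\mathbb O$ is the orthogonal sum of the two eigenlattices $\mathbb O_\pm$.

Then $\mathbb O_+$ is a quaternion algebra with unimodular norm form, so $\mathbb O_+\cong M_2(\Z_p)$. Also $\mathbb O_-=\mathbb O_+j$ for an element $j$ of unit norm. Multiplying $j$ by an element of $\GL_2(\Z_p)$, we may assume its norm is $-1$. The Cayley--Dickson formulas now show that $G(\Z_p)$ is transitive on such decompositions. One of them comes from $z\in C_p$, which proves the first statement.

In particular, $g^{-1}zyg\in C_p$ forces $g\in G_z(\Q_p)G(\Z_p)$. Since $C_p$ is normal in $G(\Z_p)$ and contains $z$, the formula follows.
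\end{proof}

\begin{proof}[Proof of theorem \ref{level2}]
Let $f=e_{K(2)}$. We have $m_k^c(K(2))=v_k$, so by \eqref{JL} it suffices to compute $S^H((i,j),f^H)$. By lemma \ref{support}, only $\delta$ with $\delta^2=1$ contribute.

\emph{The identity.} By propositions \ref{value} and \ref{invol}, the terms with $\delta=1$ add up to
\[
\frac{\tau(H)}4\cdot\frac{12096}{2^6}\left(\frac{2i}{12}-\frac12\right)\left(\frac{2j}{12}-\frac12\right)=\frac{21}8(i-3)(j-3).
\]

\emph{The element $z$.} It acts on the packet by $(-1)^{i-1}$. We claim that $(f^H)_M(z)=(f^H)_M(1)$ for all $M$. For $M\neq H$ this holds because $f_M$ is $z$-invariant. For $M=H$ and odd $p$ it follows from the fundamental lemma.

Let $p=2$. The element $z$ is $(G,H)$-regular, so $\Delta(zy,zy')$ is constant for matching $y\in H(\Q_2)$ and $y'\in G_z(\Q_2)$ near $1$ \cite[\S2.4]{LS90}. On the split torus it equals $\Delta_{IV}=\prod_{\alpha\in\Phi^+-\Phi_x}|\alpha(z)-1|_2=2^{-4}$. Lemma \ref{descent} gives $SO_{zy}(\1_{C_2}^H)=2^{-4}SO_y(\1_{C_2\cap G_z})$. Hence $\1_{C_2}^H(z)=2^{-4}$, which equals $\1_{C_2}^H(1)$ by proposition \ref{value}. So $z$ contributes $(-1)^{i-1}$ times the contribution of the identity.

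\emph{Other elements of proper Levi subgroups.} If $M\cong\GL_2$, the only elliptic element of order $2$ is $z$. If $M=T$, the other two elements of order $2$ lie outside $H(\R)^0$. The discrete series of $H(\R)$ are induced from $H(\R)^0$, so $\Theta_T$ vanishes at these elements.

\emph{Other elements of $H$.} Both positive roots of $H$ take the value $-1$ on such a $\delta$, and its stabilizer in $W_H$ is $\{\pm1\}$. So $H_\delta$ is a torus on which the Galois group acts through $\pm1$. By ellipticity, its splitting field $E$ is imaginary quadratic. Choose $p$ ramified in $E$, and take $y\in H_\delta(\Q_p)$ near $1$ with $\delta y$ strongly $G$-regular.

By lemma \ref{descent}, $SO_{\delta y}(\1_{C_p}^H)$ is either zero or the sum of
\[
\Delta(\delta y,zy')\,O_{y'}^{G_z}(\1_{C_p\cap G_z})
\]
over the classes $y'$ in one stable class of $G_z(\Q_p)$. Conjugate one $\SL_2$-factor of $G_z$ by $\mathrm{diag}(\varepsilon,1)$, where $\varepsilon\in\Z_p^\times$ is not a norm from $E_p$. This preserves $C_p\cap G_z$. It moves the class of $y'$ by the image under $\alpha^\vee$ of the non-trivial element of $H^1(\Q_p,E^1)$, where $\alpha$ is the root of that factor and $E^1$ is the norm-one torus. Now $\alpha(\delta)=1$, so $\alpha\notin\Phi_x$. The transfer factor is therefore multiplied by $(-1)^{\pair x{\alpha^\vee}}=-1$, and the sum vanishes. Letting $y\to1$ gives $SO_\delta(\1_{C_p}^H)=0$.

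Thus $S^H((i,j),f^H)$ is $\frac{21}4(i-3)(j-3)$ for odd $i$ and $0$ for even $i$.
\end{proof}

\subsection{Squarefree Level}
Let $N=N_aN_bN_0$ be squarefree. Let $K_0\subset G(\wh\Z)$ consist of the elements that reduce into $P_a$ modulo $N_a$, into $P_b$ modulo $N_b$, and into the Borel subgroup modulo $N_0$. Let $s_i(m)$ be the dimension of the space of classical cusp forms of weight $i$ on $\Gamma_0(m)$, which is $0$ for odd $i$. Put
\[
\mathcal M(i,j)=3^{\#\{p\,\mid\, N_0\}}\sum_{m\mid N_a}s_i(N/m)\sum_{m'\mid N_b}s_j(N/m').
\]

\begin{thm}\label{parahoric}
For $k\geq3$,
\[
\dim S_k(K_0)=m_k^c(K_0)+\mathcal M(3k,k)-\mathcal M(3k-1,k+1).
\]
\end{thm}

\begin{proof}
We first compute the transfer at $p\mid N$. For a standard parabolic subgroup $P=MU$, let $J_P\subset G(\Z_p)$ be the preimage of $P(\mathbb F_p)$. The trace of $e_{J_P}$ on an admissible representation equals the trace of $\1_{M(\Z_p)}$ on its Jacquet module \cite[prop.~6.7]{MP96}. The same holds for $H$.

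Let $\theta$ be a stable tempered virtual character of $H(\Q_p)$. Its transfer to $G$ is a virtual character, and such $\theta$ determine stable orbital integrals \cite{Art96}. By \cite[thm.~5.6]{Hir04}, the Jacquet module along $P$ of the transfer of $\theta$ is a sum over $v\in W_H\backslash W/W_M$. The term for $v$ is the transfer to $M$ of the Jacquet module of $\theta$ along the standard parabolic subgroup $P_v\subset H$ whose Levi subgroup has roots $\Phi_H\cap v\Phi_M$. Evaluating on $\1_{M(\Z_p)}$ shows that $e_{J_P}$ transfers to $\sum_ve_{J_{P_v}}$.

The cosets $W_H\backslash W$ correspond to the three non-zero classes $x$. A reflection $s_\gamma$ fixes the class of $\gamma$ and swaps the other two. Let $I\subset H(\Z_p)$ be the Iwahori subgroup. Let $J_{\mathrm s}$ and $J_{\mathrm l}$ be the parahoric subgroups between $I$ and $H(\Z_p)$ that are hyperspecial in the short and in the long factor. Then the transfers for $P_a$, $P_b$, and the Borel subgroup are
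\[
e_{J_{\mathrm s}}+e_I,\qquad e_{J_{\mathrm l}}+e_I,\qquad 3e_I .
\]

So $e_{K_0}^H$ is a sum of functions $e_J$, where $J\subset H(\wh\Z)$ is a product of standard parahoric subgroups. Let $m$ and $m'$ be the levels of $J$ in the two factors. By \eqref{JL}, it remains to show for $i,j\geq3$ of equal parity that
\[
S^H((i-1,j-1),e_J)=s_i(m)s_j(m').
\]

Apply theorem \ref{input} to $H$ and the discrete series $\pi'$ induced from the holomorphic discrete series of weight $(i,j)$ on $H(\R)^0$. The proper elliptic endoscopic groups of $H$ are non-split, and $T_\ad(\wh\Z)\subset H_\ad(\wh\Z)$ normalizes $J$. Their terms vanish as in proposition \ref{sumx}, so the left side is $m(\pi',J)$.

The spinor norm maps $J$ onto $\wh\Z^\times/\wh\Z^{\times2}$. By strong approximation, $H(\A)=H(\Q)H(\R)^0J$. An element of $H(\Q)\cap H(\R)^0J$ has spinor norm that is positive and a unit at every prime, so it comes from $\SL_2(\Q)^2$. Hence
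\[
H(\Q)\backslash H(\A)/J=\big(\Gamma_0(m)\times\Gamma_0(m')\big)\backslash\SL_2(\R)^2 .
\]
Frobenius reciprocity now gives $m(\pi',J)=s_i(m)s_j(m')$.
\end{proof}

\section{Counts of Forms}\label{counts}

\subsection{Table}
Table \ref{table} lists the first dimensions on $G_2$. The row $N=1$ is from \cite{Dal}.

\begin{table}[ht]
\centering
\caption{Values of $\dim S_k(K(N))$ on $G_2$.}\label{table}
\begin{tabular}{c|rrrrrr}\toprule
$N$&$k=3$&$4$&$5$&$6$&$7$&$8$\\ \midrule
1&0&0&0&1&0&2\\
2&14&77&168&895&1393&3962\\
3&4004&25753&94185&260546&604513&1240512\\
4&215936&1242752&4448640&12225664&28292992&57991808\\ \bottomrule
\end{tabular}
\end{table}

The hypothesis $k>d$ cannot be dropped. At $k=2$ the formulas for $G_2$ give $-20$ for $N=2$ and $-195$ for $N=3$. At $k=3$ and $N=3$ the formula for $\Spin(4,3)$ gives $-117$. At $k=d$ the pseudocoefficient also detects non-tempered representations, some with a negative sign.

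\subsection{A Check}
Theorem \ref{general} also applies to holomorphic discrete series, where the answer is known by other methods. For scalar weight $k$, it gives the following values of $m(\pi,K(N))/|G(\Z/N)|$:
\begin{align*}
\SL_2:\quad&\frac{k-1}{24}-\frac1{4N},\\
\Sp_4:\quad&\frac{(2k-2)(2k-3)(2k-4)}{2^{10}\cdot3^3\cdot5}-\frac{2k-3}{576N^2}+\frac1{96N^3},\\
\Sp_6:\quad&\frac{(2k-2)(2k-3)(2k-4)^2(2k-5)(2k-6)}{2^{16}\cdot3^6\cdot5^2\cdot7}-\frac{2k-4}{46080N^5}+\frac1{6912N^6}.
\end{align*}
These agree with the classical formulas in degrees $1$ and $2$ and with Tsushima's formula \cite{Tsu80} in degree $3$.

\end{document}
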